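\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\bundles}{[\![s]\!]}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Computing Walrasian Equilibria:\\ Least-Norm Prices and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paes Leme and Wong proved that exact Walrasian prices for $n$ indivisible
goods, if there are any, can be found from $\Ot(n^2)$ observations of
\emph{aggregate demand} in $\Ot(n^5)$ time. For gross substitutes their bounds
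are $\Ot(n)$ observations and $\Ot(n^3)$ time. We give a short proof of both
statements, with one algorithm.

The proof rests on a single inequality: the posted price vector, plus a large
multiple of the excess supply, always points away from the Walrasian price
vector of least norm. Hence any cutting plane method, used as a black box, at
some moment posts prices very close to that vector. We round everything it
posted and pick out the right candidate by a knockout tournament with one query
per match. No accuracy certificate, random perturbation or lattice of prices is
needed.
\end{abstract}

\section{Introduction}

\subsection{What total sales reveal}

A seller who posts prices learns very little in return. She sees how many units
of each good were requested. She does not see who asked for them, or what those
buyers would have been willing to pay. Can she still find prices that clear the
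market?

Paes Leme and Wong \cite{PW} showed that she can, even if the goods are
indivisible, the valuations are arbitrary and the prices must be exact. In their
model the market is an \emph{aggregate demand oracle}, which receives prices and
reports the total demand for each good. Their main theorem is the following.

\begin{theorem*}[informal, \cite{PW}]
Suppose that a market with $n$ goods has a Walrasian equilibrium. Then exact
equilibrium prices can be computed with $\Ot(n^2)$ aggregate demand queries in
time $\Ot(n^5)$. For gross substitutes the bounds improve to $\Ot(n)$ queries
and time $\Ot(n^3)$. None of the bounds depends on the number of buyers.
\end{theorem*}

Two features of the problem make this difficult. There may be a continuum of
equilibrium prices, so it is unclear what an approximate solution should be
rounded to. Moreover, indifferent buyers break ties as they please, so demand
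can differ from supply even at equilibrium prices. The seller may post a correct
answer without noticing. We show that each difficulty can be removed in a few
lines.

\subsection{The algorithm and the ideas behind it}

\paragraph{General valuations (Section \ref{sec:general}).}
Let $s$ be the supply, $d(p)$ the demand reported at prices $p$, and $p^*$ the
Walrasian price vector of least Euclidean norm. For a large enough integer $H$,
the vector $g(p)=p+H\,(s-d(p))$ satisfies
\begin{equation}\label{eq:star}\tag{$\star$}
  g(p)\cdot(p-p^*)\ \ge\ \norm{p-p^*}^2\qquad\text{for all }p\in\R^n .
\end{equation}
We use this inequality twice. First, a cut with normal $g(p)$ preserves a small
cube at $p^*$ unless $p$ is very close to $p^*$. So one of the queries of a
cutting plane method is very close to $p^*$, and rounding all the queries gives
a list that contains $p^*$ itself. Second, one query at the midpoint of two
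distinct candidates exposes one of them as different from $p^*$. Thus we never
need to recognize an equilibrium, because we can eliminate everything else on
the list.

\paragraph{Gross substitutes (Section \ref{sec:gs}).}
The cost of the algorithm is governed by $\log H$, which is $\Ot(n)$ in general.
For gross substitutes the constraints that determine $p^*$ form a forest, and
$\log H$ drops to $\Ot(1)$. Nothing else changes.

\subsection{Relation to earlier work}

\paragraph{The original proof.}
The argument of \cite{PW} turns the linear program of Bikhchandani and Mamer
\cite{BM} into a convex potential whose subgradients are excess supplies. As the
potential cannot be evaluated, an approximate minimizer is extracted from the
dual certificate of the Lee--Sidford--Wong cutting plane method \cite{LSW},
after controlling the weight that the certificate puts on the bounding box. The
minimizer is made unique by a random perturbation, analyzed with the isolation
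lemma of Klivans and Spielman \cite{KS}, and is recovered by continued
fractions. Gross substitutes get a different perturbation, justified by an
integrality lemma and the lattice theorem of Gul and Stacchetti \cite{GS}. From
this proof we keep the use of excess supply in a cutting plane method, Cramer's
rule and continued fractions.

Jiang, Lee, Song and Wong \cite{JLSW} later lowered the time for general
valuations to $\Ot(n^4)$ by bringing a faster cutting plane method to this
approach. Our proof gives that bound too, and the gain over $\Ot(n^5)$ is due to
their method.

\paragraph{Optimization without function values.}
Accuracy certificates for cutting plane methods were studied in general by
Nemirovski, Onn and Rothblum \cite{NOR}. The work closest to our algorithm is
that of Sidford and Zhang \cite[Section 4]{SZ} on quantum stochastic
optimization. They also list the queries of a cutting plane method and then hold
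a tournament. Each of their matches is a bisection along the segment between two
points, and the result is approximate. At the precision needed for general
valuations, bisection would raise our query bound to $\Ot(n^3)$. By rounding
\emph{before} the tournament we settle each match exactly with one query.

\paragraph{Exact solutions.}
General frameworks for exact optimization with oracles use lattice basis
reduction \cite{GLS,Jiang}, or dual certificates and recursion on faces
\cite{DVZ}. We use neither. That a small quadratic term selects the least-norm
optimum of a linear program goes back to Mangasarian and Meyer \cite{MM}, and
Friedlander and Tseng \cite{FT} explain the role of Lagrange multipliers in this
phenomenon. Our proof of \eqref{eq:star} is a direct form of their argument.
Lemma \ref{lem:demand} is the classical law of demand with the error term kept.
It can also be read off the subgradient inequality for the potential used in
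\cite{Ausubel,PW}. Describing prices for gross substitutes by difference
constraints is standard as well \cite{Murota,PW}.

\subsection{Discussion}

The ingredients above are known. Our contribution is to combine them so that the
theorem of \cite{PW} follows from \eqref{eq:star} and the most basic guarantee
of a cutting plane method, namely that it reaches any convex set containing a
small ball. That guarantee is the only substantial algorithmic result we quote.
The original proof quotes a stronger form of it, with certificates.

Our reduction is deterministic and works with any such method. The ellipsoid
method already gives polynomial time. Vaidya's method \cite{Vaidya} gives the
original bounds for general valuations with no randomness at all. A recent
preprint of Obozov and Gasnikov \cite{OG} states a deterministic method as fast
as that of \cite{JLSW}. It would make all our bounds deterministic, but we do
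not rely on it. The further results of \cite{PW}, on value oracles and robust
prices, are not treated here.

\section{Preliminaries}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $\norm{\cdot}$ for the Euclidean norm and
$e_1,\dots,e_n$ for the unit vectors, and we put $e_0=0$. Running time counts
arithmetic operations, including comparisons and integer parts.

\subsection{Markets and equilibrium prices}

There are $m$ buyers and $n$ goods, with supply $s\in\Z_{\ge0}^n$. The set of
bundles is $\bundles=\{y\in\Z^n: 0\le y\le s\}$. Buyer $i$ has an arbitrary
valuation $v_i:\bundles\to\Z$. At prices $p\in\R^n$ her utility is
$u_i(y;p)=v_i(y)-p\cdot y$, and she \emph{demands} the bundles that maximize it.

\begin{definition}[Equilibrium]
A vector $p\in\R^n$ is \emph{Walrasian} if there are bundles
$x^{(1)},\dots,x^{(m)}$ with sum $s$ such that each buyer $i$ demands $x^{(i)}$
at $p$. These bundles are an \emph{equilibrium allocation}.
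\end{definition}

Let $S,M\ge1$ be integers with $s_j\le S$ and $|v_i(y)|\le M$ for all $i,j,y$,
and put $\ell=\log(2nSM)$. The notation $\Ot$ hides powers of $\ell$.

\subsection{The oracle}

\begin{definition}[Aggregate demand oracle]
On input $p\in\R^n$ the oracle returns, in time $T_{AD}$, a vector
$d(p)=\sum_i y^{(i)}$, where $y^{(i)}$ is some bundle that buyer $i$ demands at
$p$. Ties are broken arbitrarily.
\end{definition}

As in \cite{PW}, the algorithm knows $s$ and $M$ and has no other access to the
market.

\subsection{Two standard algorithms}

A \emph{separation oracle} for a convex set $K\subseteq\R^n$, queried at $p$,
reports that $p\in K$ if this is so. Otherwise it returns a vector $c\ne0$ with
$c\cdot(q-p)\le0$ for all $q\in K$.

\begin{theorem}[Cutting plane methods \cite{JLSW,Vaidya}]\label{thm:cut}
There is a randomized algorithm that takes numbers $0<\rho<R/2$ and a separation
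oracle for a convex set $K\subseteq[-R,R]^n$, and makes $O(n\log\kappa)$ queries
and $O(n^3\log\kappa)$ other operations, where $\kappa=nR/\rho$. If $K$ contains
a ball of radius $\rho$, then with high probability one of the queries lies in
$K$. There is also a deterministic algorithm that always succeeds, with the same
query bound and $O(n^4\log\kappa)$ operations.
\end{theorem}

\begin{theorem}[Continued fractions {\cite[Chapter 6]{Schrijver}}]\label{thm:cf}
Given a number $t$ and an integer $H\ge2$, at most one rational number with
denominator at most $H$ lies at distance less than $1/(2H^2)$ from $t$. In
$O(\log H)$ operations one can find it or learn that there is none.
\end{theorem}

\section{General Valuations in $\Ot(n^2\,T_{AD}+n^4)$ Time}\label{sec:general}

Assume that an equilibrium exists. For the analysis only, fix an equilibrium
allocation $x^{(1)},\dots,x^{(m)}$.

\paragraph{The target.}
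Each buyer $i$ and bundle $y$ give a \emph{constraint} $a\cdot p\le b$, where
\[
  a=x^{(i)}-y,\qquad b=v_i(x^{(i)})-v_i(y),\qquad\text{so that}\qquad
  a\cdot p-b=u_i(y;p)-u_i(x^{(i)};p).
\]
The entries of $a$ are integers in $[-S,S]$, and $b$ is an integer in
$[-2M,2M]$. The constraints say that every buyer $i$ demands $x^{(i)}$. They
therefore define a nonempty polyhedron $P$ of Walrasian prices. Our target $p^*$
is the point of $P$ of least norm.

Although the oracle reports only a sum, it detects the violation of any single
constraint.

\begin{lemma}[Law of demand]\label{lem:demand}
For every $p\in\R^n$ and every constraint $(a,b)$,
\[
  (s-d(p))\cdot(p-p^*)\ \ge\ \max\{0,\ a\cdot p-b\}.
\]
\end{lemma}

\begin{proof}
Write $d(p)=\sum_i y^{(i)}$ with $y^{(i)}$ demanded at $p$, and let
$r_i=u_i(y^{(i)};p)-u_i(x^{(i)};p)$. Then $r_i\ge0$, and $r_i\ge a\cdot p-b$ for
every constraint of buyer $i$. Since $x^{(i)}$ is demanded at $p^*$,
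\[
  r_i\ \le\ r_i+u_i(x^{(i)};p^*)-u_i(y^{(i)};p^*)
     \ =\ (x^{(i)}-y^{(i)})\cdot(p-p^*).
\]
Summing over $i$ gives $(s-d(p))\cdot(p-p^*)\ge\sum_i r_i\ge\max_i r_i$.
\end{proof}

At Walrasian prices $d(p)=s$ is a possible answer, so the lemma also shows that
$P$ is the set of \emph{all} Walrasian prices.

\paragraph{The size of the target.}
Since $p^*$ minimizes $\norm{p}^2$ over $P$, the vector $-p^*$ is a nonnegative
combination of the normals of constraints that are tight at $p^*$. By
Carath\'eodory's theorem, linearly independent normals suffice. So there are
constraints $(a_k,b_k)$, $k=1,\dots,r$, with $a_1,\dots,a_r$ linearly
independent and
\begin{equation}\label{eq:kkt}
  p^*=-\sum_{k=1}^r\lambda_k a_k,\qquad \lambda_k\ge0,\qquad a_k\cdot p^*=b_k .
\end{equation}
These constraints can be taken from any subfamily that defines $P$.

\begin{definition}
An integer $H\ge2$ is a \emph{height bound} if every coordinate of $p^*$ is a
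rational number with denominator and absolute value at most $H$, and
\eqref{eq:kkt} holds for some choice of constraints with
$\sum_k\lambda_k\le H$.
\end{definition}

\begin{lemma}\label{lem:height}
The number $H=2M(nS)^{2n}$ is a height bound.
\end{lemma}

\begin{proof}
If $r=0$ then $p^*=0$, so let $1\le r\le n$. By \eqref{eq:kkt},
$G\lambda=-(b_1,\dots,b_r)$, where $G$ is the Gram matrix of the $a_k$. This is
a positive definite integer matrix with entries of absolute value at most
$nS^2$. Hence $\Delta=\det G$ is an integer with
$1\le\Delta\le r!\,(nS^2)^r\le H$. By Cramer's rule each $\Delta\lambda_k$ is an
integer, and it is at most $r!\cdot2M\,(nS^2)^{r-1}\le H/(nS^2)$. So
$\Delta p^*$ is integral, $\sum_k\lambda_k\le H/S^2$, and
$|p_j^*|\le S\sum_k\lambda_k\le H$.
\end{proof}

\paragraph{The first difficulty: choosing among equilibria.}
From now on let $H$ be any height bound, and put
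\[
  g(p)=p+H\,(s-d(p)).
\]
One oracle call evaluates $g$. The excess supply drives prices towards $P$, and
the added term $p$ singles out $p^*$.

\begin{lemma}\label{lem:key}
For every $p\in\R^n$ we have $g(p)\cdot(p-p^*)\ge\norm{p-p^*}^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:kkt} and Lemma \ref{lem:demand},
\[
  -p^*\cdot(p-p^*)=\sum_k\lambda_k\,(a_k\cdot p-b_k)\ \le\ H\,(s-d(p))\cdot(p-p^*).
\]
Add $p\cdot(p-p^*)$ to both sides.
\end{proof}

\paragraph{The algorithm.}
Put $\epsilon=1/(2H^2)$ and $\delta=\epsilon^2/(4nSH)$.

\begin{enumerate}
\item \textsc{Search}. Run a method of Theorem \ref{thm:cut} with $R=2H$ and
  $\rho=\delta/2$, for at most its stated number of queries and operations.
  Answer a query $p\in[-R,R]^n$ with the vector $g(p)$. Answer a query outside
  this box with the outer normal of a violated facet of the box. If ever
  $g(p)=0$, output $p$, which equals $p^*$ by Lemma \ref{lem:key}.
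\item \textsc{Round}. Apply Theorem \ref{thm:cf} to every coordinate of every
  query. Discard the queries for which some coordinate cannot be rounded, and
  put the remaining rounded vectors in a list.
\item \textsc{Knockout}. While the list has at least two entries, take two of
  them, $c$ and $c'$, and evaluate $g$ at $z=(c+c')/2$. Delete $c$ if
  $g(z)\cdot(c-c')\ge0$, and delete $c'$ otherwise. Output the last entry.
\end{enumerate}

\begin{lemma}\label{lem:search}
Some query $p$ made in \textsc{Search} satisfies $\norm{p-p^*}<\epsilon$ (with
high probability, if the method is randomized).
\end{lemma}

\begin{proof}
Call $p$ \emph{far} if $\norm{p-p^*}\ge\epsilon$, and \emph{near} otherwise. The
cube $K=p^*+[0,\delta]^n$ lies in $[-R,R]^n$ and contains a ball of radius
$\rho$. Let $p$ be a far point of the box. Demand is nonnegative, so every
coordinate of $g(p)$ is at most $2H+HS\le3SH$. For $q\in K$ we have
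$0\le q_j-p_j^*\le\delta$, and so Lemma \ref{lem:key} gives
\[
  g(p)\cdot(q-p)=g(p)\cdot(q-p^*)-g(p)\cdot(p-p^*)\ \le\ 3nSH\delta-\epsilon^2\ <\ 0 .
\]
Thus $p\notin K$, and $g(p)$ is a correct answer of a separation oracle for $K$.
Our answers outside the box are correct as well.

Consequently some separation oracle for $K$ agrees with our answers at all far
points. With that oracle the method queries a point of $K$, and every such point
is near. Our run coincides with that run up to and including its first near
query.
\end{proof}

The cube was placed above $p^*$ so that only an upper bound on $g(p)$ is needed.
This keeps the number of buyers out of the estimates.

\paragraph{The second difficulty: recognizing the answer.}
We cannot tell which query was near $p^*$, and we do not have to.

\begin{lemma}\label{lem:knockout}
If the list contains $p^*$, then \textsc{Knockout} outputs $p^*$.
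\end{lemma}

\begin{proof}
A match with $c=c'$ only removes a duplicate. In a match with $c\ne c'$, the
deleted entry $w$ satisfies $w\ne z$ and $g(z)\cdot(z-w)\le0$. If $w$ were
$p^*$, Lemma \ref{lem:key} would give $g(z)\cdot(z-w)\ge\norm{z-w}^2>0$. So
$p^*$ stays in the list.
\end{proof}

\begin{proposition}\label{prop:algo}
Given a height bound $H$, let $L=\log(nSH)$. With high probability the algorithm
outputs $p^*$, using $O(nL)$ oracle calls and $O(n^3L+n^2L^2)$ other operations.
With the deterministic method it always outputs $p^*$, using $O(nL)$ calls and
$O(n^4L+n^2L^2)$ operations.
\end{proposition}

\begin{proof}
The query supplied by Lemma \ref{lem:search} is at distance less than $1/(2H^2)$
from $p^*$ in each coordinate. The coordinates of $p^*$ have denominators at
most $H$, so this query is rounded to $p^*$. Lemma \ref{lem:knockout} then
applies.

In Theorem \ref{thm:cut} we have $\kappa=64n^2SH^6$. So \textsc{Search} makes
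$N=O(nL)$ queries and $O(n^3L)$ operations, or $O(n^4L)$ in the deterministic
case. \textsc{Round} takes $O(Nn\log H)=O(n^2L^2)$ operations. \textsc{Knockout}
has fewer than $N$ matches, each costing one call and $O(n)$ operations.
\end{proof}

The first half of the main theorem now follows.

\begin{theorem}\label{thm:general}
If a market has a Walrasian equilibrium, then exact Walrasian prices can be
computed from the aggregate demand oracle, with high probability, in time
$O(n^2\ell\,T_{AD}+n^4\ell^2)$. They can be computed deterministically in time
$O(n^2\ell\,T_{AD}+n^5\ell^2)$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:algo} with the height bound of Lemma
\ref{lem:height}, for which $L=O(n\ell)$.
\end{proof}

\section{Gross Substitutes in $\Ot(n\,T_{AD}+n^3)$ Time}\label{sec:gs}

\subsection{Background on gross substitutes}

\begin{definition}[Gross substitutes \cite{KC}]
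A valuation on single units of goods is \emph{gross substitutes} if the
following holds for all price vectors $p\le p'$. For every set demanded at $p$,
some set demanded at $p'$ contains all of its goods whose price did not change.
A valuation on $\bundles$ is gross substitutes if it has this property when
every unit is regarded as a separate good.
\end{definition}

We need two classical facts, both of which are also used in \cite{PW}. Appendix
\ref{app:conventions} matches their usual statements to the present conventions.

\begin{theorem}\label{thm:gsfacts}
Suppose that all valuations are gross substitutes.
\begin{enumerate}
\item[(a)] \textup{(Kelso and Crawford \cite{KC}.)} A Walrasian equilibrium
  exists.
\item[(b)] \textup{(Single improvement; Gul and Stacchetti \cite{GS}.)} If buyer
  $i$ does not demand the bundle $x$ at prices $p$, then $u_i(y;p)>u_i(x;p)$ for
  some bundle $y=x-e_j+e_{j'}$ with $j,j'\in\{0,\dots,n\}$.
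\end{enumerate}
\end{theorem}

\subsection{The tight constraints form a forest}

\begin{lemma}\label{lem:gsheight}
For gross substitutes, $H=2Mn^3$ is a height bound.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:gsfacts}(b), $P$ is defined by the constraints whose normal
has the form $e_j-e_{j'}$. Take the constraints in \eqref{eq:kkt} from this
subfamily, and view each as an edge $jj'$ on the vertex set $\{0,\dots,n\}$. By
linear independence these edges form a forest.

Put $p_0^*=0$. The constraints are tight, so along each edge $p^*$ changes by an
integer of absolute value at most $2M$. Hence any two prices in one tree differ
by an integer of absolute value at most $2Mn$. Also, summing the coordinates of
\eqref{eq:kkt} over a set $U\subseteq[n]$ gives
\begin{equation}\label{eq:cut}
  \sum_{j\in U}p_j^*\ =\sum_{\text{edges $k$ with exactly one end in $U$}}\pm\lambda_k .
\end{equation}

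In the tree containing $0$, the prices are integers of absolute value at most
$2Mn$. In any other tree $T$ they sum to zero by \eqref{eq:cut}, so
$p_j^*=\frac1{|T|}\sum_{j'\in T}(p_j^*-p_{j'}^*)$ for $j\in T$. In both cases
$p_j^*$ has denominator at most $n$ and absolute value at most $2Mn$.

Finally, deleting edge $k$ splits its tree into two parts. Let $U$ be a part not
containing $0$. Then \eqref{eq:cut} gives
$\lambda_k=|\sum_{j\in U}p_j^*|\le2Mn^2$. There are at most $n$ edges, so
$\sum_k\lambda_k\le2Mn^3$.
\end{proof}

\subsection{The same algorithm, run at lower precision}

\begin{theorem}\label{thm:gs}
If all valuations are gross substitutes, then exact Walrasian prices can be
computed from the aggregate demand oracle, with high probability, in time
$O(n\ell\,T_{AD}+n^3\ell+n^2\ell^2)$.
\end{theorem}

\begin{proof}
An equilibrium exists by Theorem \ref{thm:gsfacts}(a). Apply Proposition
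\ref{prop:algo} with the height bound of Lemma \ref{lem:gsheight}, for which
$L=O(\ell)$.
\end{proof}

If integer prices are wanted, round every coordinate of $p^*$ down. This
preserves each constraint $p_j-p_{j'}\le b$ with $b\in\Z$, so the result is
still in $P$.

\appendix
\section{Conventions in Theorem \ref{thm:gsfacts}}\label{app:conventions}

The two facts are usually stated for single units, increasing valuations and
nonnegative prices. To reduce to that case, regard every unit as a separate
good. Then add a constant $C$ per unit to every valuation and add $C$ to every
price. This changes no utility and preserves the gross substitutes condition.
For large $C$ the valuations become strictly increasing, and any given price
vector becomes nonnegative.

Part (b) is now the usual statement, applied with all units of a good at the
same price.

For part (a), the usual statement gives an equilibrium with a separate price for
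each unit. No unit is unsold, since it would have price zero and every buyer
would want it. The Walrasian prices of this market form a convex set, by the
remark after Lemma \ref{lem:demand}. This set is invariant under permuting the
units of a good. Averaging over these permutations gives Walrasian prices that
agree on all units of each good, and subtracting $C$ gives Walrasian prices for
the original market.

\end{document}
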